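\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\dist}{{\rm dist}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Perelman's $\lambda$-functional on singular manifolds]{Perelman's $\lambda$-functional and the heat kernel of $-4\Delta+R$ on singular manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we study $-4\Delta+R$ on a class of compact singular manifolds whose singularities need not be conical. We prove that the heat kernel has two-sided Gaussian bounds relative to the first eigenfunction if and only if Perelman's $\lambda$-functional of the $r$-neighborhood of the singular set is at least $cr^{-2}$ for small $r$. The spectrum is then discrete, and under a regularity assumption it obeys Weyl's law with the optimal remainder. For iterated conical singularities of any depth, we find the sharp logarithmic rate of convergence to the model cones under which the cross sections decide this condition. When the convergence is polynomial, we determine the first eigenfunction up to a bounded factor.
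\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $(M^n,g)$ be a Riemannian manifold with scalar curvature $R$. Written in terms of the square root $v$ of the density, Perelman's $\F$-functional \cite{Per02} is
\begin{equation}
\F(v)=\int_M(4|\nabla v|^2+Rv^2)\,d\vol_g .
\end{equation}
For an open set $\Omega\subset M$ we put
\begin{equation}
\lambda(\Omega)=\inf\Big\{\F(v)\ \Big|\ v\in C_0^\infty(\Omega),\ \int v^2d\vol_g=1\Big\},
\end{equation}
and the $\lambda$-functional is $\lambda(g)=\lambda(M)$. On a closed manifold this is the lowest eigenvalue of $L=-4\Delta+R$. If $M$ is the regular part of a singular space, $R$ typically grows like the inverse square of the distance to the singular set, and it is no longer a lower order term.

Dai and Wang \cite[Theorem 1.1]{DW18} proved that, for isolated conical singularities whose cross sections satisfy $R_{h_0}>n-2$, the operator $L$ is semi-bounded and its Friedrichs extension has discrete spectrum. In \cite{DW22} they extended this to edges with smooth $f$-dimensional cross sections of scalar curvature greater than $f-1$. For isolated singularities, Ozuch \cite{Ozu20} showed that $\lambda(g)$ is finite if $\lambda(h_0)>n-2$ and is $-\infty$ if $\lambda(h_0)<n-2$. He also remarked that in the case of equality it is finite if the metric approaches the cone fast enough. On stratified spaces of any depth, discreteness of the spectrum of the Laplacian is proved in \cite{ACM14}.

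In this paper we remove the conical structure from the hypotheses and bring the conclusions to a sharp form. Roughly speaking, a compact manifold has \emph{uniform singularities} if its geometry is bounded at the scale of the distance $\rho$ to the singular set, and its points can be joined by curves that keep away from that set. It is \emph{regular} if the bounds include all derivatives of the curvature. Precise definitions are in \S2. We write $\overline M$ for the metric completion and $T_r=\{\rho<r\}$. Our first main result is the following.

\begin{thm}\label{Main1}
Let $(M^n,g)$, $n\ge3$, be a compact Riemannian manifold with uniform singularities. The following are equivalent.
\begin{enumerate}
\item[(a)] $\liminf_{r\to0}r^2\lambda(T_r)>0$.
\item[(b)] $L$ is semi-bounded on $C_0^\infty(M)$, its Friedrichs extension has a positive eigenfunction $u$ with eigenvalue $\lambda(g)$, and the measure $d\mu=u^2d\vol_g$ is doubling.
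\item[(c)] $L$ is semi-bounded and has such an eigenfunction, and for some $C$ the kernel $H$ of $e^{-tL}$ satisfies, for all $p,q\in M$ and $0<t\le1$,
\begin{equation}\label{Gauss}
C^{-1}e^{-C\frac{\dist(p,q)^2}{t}}\le\frac{\mu(B(p,\sqrt t))}{u(p)u(q)}\,H(t,p,q)\le Ce^{-\frac{\dist(p,q)^2}{Ct}} .
\end{equation}
\end{enumerate}
If they hold, the spectrum consists of eigenvalues $\lambda_1<\lambda_2\le\lambda_3\le\cdots\to+\infty$, with eigenfunctions $u_j$ forming an orthonormal basis of $L^2(M)$, and each $u_j/u$ is H\"older continuous on $\overline M$. If moreover $g$ is regular and $\int_M\rho^{-1}d\vol_g<\infty$, then
\begin{equation}\label{Weyl}
\#\{j\mid\lambda_j\le\tau\}=\frac{|B^n|\,\vol(M)}{(4\pi)^n}\,\tau^{\frac n2}+O(\tau^{\frac{n-1}2}),
\end{equation}
where $|B^n|$ is the volume of the Euclidean unit ball.
\end{thm}

\begin{remark}
The remainder in (\ref{Weyl}) is optimal, as the round sphere with two points removed shows. The proof uses only the scale invariant bounds on $R$, so the theorem also applies to $-\Delta+cR$ for every constant $c$.
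\end{remark}

We next decide when (a) holds for \emph{iterated conical singularities} of depth $d$. Here, near a stratum of depth $k\le d$, the metric approaches a bundle of cones with radial variable $x_k$, with an error $\omega_k(x_k)$. The cross sections $(Z_y^f,h_y)$ depend on the point $y$ of the stratum and may themselves be singular. These spaces always satisfy $\int\rho^{-1}<\infty$.

\begin{thm}\label{Main2}
Let $(M^n,g)$ be a compact Riemannian manifold with iterated conical singularities, and assume that for each $k$
\begin{equation}\label{rate}
\omega_k(x)=O(|\log x|^{-p_k})\qquad\text{for some }p_k>2^k .
\end{equation}
Then {\rm(a)} holds if and only if $\lambda(g)>-\infty$, and if and only if
\begin{equation}\label{links}
\lambda(h_y)\ge f-1\qquad\text{for every cross section }(Z_y^f,h_y).
\end{equation}
The threshold $2^k$ is sharp. For every $d\ge1$ there is a regular example of depth $d$, with $\omega_k=O(x^2)$ for $k<d$ and $\omega_d=O(|\log x|^{-2^d})$, which satisfies {\rm(\ref{links})} and has $\lambda(g)=-\infty$.
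\end{thm}

\begin{remark}
Since $\lambda(h)\ge\inf R_h$, Theorems \ref{Main1} and \ref{Main2} contain the spectral theorems of \cite{DW18,DW22} quoted above. For isolated singularities, (a) is equivalent to $\lambda(g)>-\infty$ with no rate of convergence at all (Proposition \ref{isolated}).
\end{remark}

Our last main result concerns the eigenfunctions. Near a stratum of depth $k$ define
\begin{equation}\label{gamma}
\gamma_k(y)=-\frac{f-1}{2}+\frac12\sqrt{\lambda(h_y)-(f-1)},
\end{equation}
and set $\gamma_k=0$ away from these strata.

\begin{thm}\label{Main3}
Let $(M^n,g)$ be a compact Riemannian manifold with iterated conical singularities and polynomial convergence {\rm(}Definition \ref{poly}{\rm)}. If $\lambda(g)>-\infty$, then on all of $M$ and for all $i,j$,
\begin{equation}\label{twosided}
C^{-1}\prod_{k=1}^dx_k^{\gamma_k}\le u\le C\prod_{k=1}^dx_k^{\gamma_k},\qquad|\nabla^iu_j|\le C_{ij}\,\rho^{-i}u .
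\end{equation}
\end{thm}

\begin{remark}
The estimate of \cite{DW18,DW22} is $|\nabla^iu_j|=o(\rho^{-\frac{n-2}2-i})$ for $i=0,1$. At isolated singularities it was refined to a partial expansion in \cite{KV21,DW22}. For edges, \cite[Remark 1.5]{DW22} predicts that $n$ can be replaced by $f$. Under the curvature assumption made there, Theorem \ref{Main3} gives $o(\rho^{-\frac{f-1}2-i})$. So the exponent does depend only on $f$, and by the lower bound in (\ref{twosided}) its correct value is $-\frac{f-1}2$. No isospectrality of the cross sections is assumed.
\end{remark}

The passage from doubling and Poincar\'e inequalities for $u^2d\vol$ to heat kernel bounds follows Gyrya and Saloff-Coste \cite{GSC11}, who treated the Dirichlet Laplacian on inner uniform domains. Two-sided bounds for critical Hardy potentials on Euclidean domains were obtained by Filippas, Moschini and Tertikas \cite{FMT07}. Lohkamp \cite{Loh18} combined uniformity with Hardy inequalities on singular minimal hypersurfaces. Condition (a) is weaker than a Hardy inequality $L\ge c\rho^{-2}$ near the singular set, which fails whenever equality holds in (\ref{links}).

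The same failure is the difficulty in Theorems \ref{Main2} and \ref{Main3}, because an error $\varepsilon\rho^{-2}$ cannot be absorbed by $\F$ for any $\varepsilon>0$. We show that such an error at one stratum can be exchanged for an error of size $\sqrt\varepsilon$ at the next deeper one, uniformly at all scales. These square roots account for the number $2^k$.

We do not discuss variation formulae or the Ricci flow. Corollary \ref{holder} shows that when equality holds in (\ref{links}), $\lambda$ need not be differentiable.

\section{Manifolds with Uniform and Iterated Conical Singularities}

\noindent Throughout, $c$ and $C$ are positive constants, and $A\asymp B$ means $cB\le A\le CB$. Integrals are taken with respect to $d\vol_g$ unless indicated otherwise.

\begin{defn}\label{uniform}
Let $(M^n,g)$ be a connected incomplete Riemannian manifold with compact completion $\overline M$. Let $\rho:M\to(0,1]$ be a Lipschitz function comparable to the distance to $\overline M\setminus M$. We call $(M,g)$ a compact manifold with \emph{uniform singularities} if for some $\Lambda\geq 1$:
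\begin{itemize}
\item[(i)] $|R|\le\Lambda\rho^{-2}$, and each ball $B(p,\rho(p)/\Lambda)$ lies in a chart in which $\Lambda^{-1}\delta_{ij}\le g_{ij}\le\Lambda\delta_{ij}$;
\item[(ii)] any $p,q\in M$ are joined by a unit speed curve $\sigma:[0,l]\to M$ with $l\le\Lambda\,\dist(p,q)$ and $\Lambda\rho(\sigma(s))\ge\min\{s,l-s\}$.
\end{itemize}
We call $g$ \emph{regular} if in addition the injectivity radius is at least $c\rho$ and $|\nabla^j{\rm Rm}|\le C_j\rho^{-2-j}$ for all $j\ge0$.
\end{defn}

\begin{lem}\label{chain}
Let $q\in\overline M$ and $0<r\le1$.
\begin{enumerate}
\item $B(q,r)$ contains a ball of radius $cr$ on which $\rho\ge cr$.
\item Let $t\ge2$ and $E=B(q,tr)\cap\{\rho\ge r\}$. Then $\vol(E)\le t^Cr^n$. If $u>0$ solves $Lu=\lambda u$ on $M$, then $\sup_Eu\le t^C\inf_Eu$, with $C$ depending also on $\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1) we may assume $q\in M$. Follow the curve in (ii) from $q$ towards a point at distance at least $\frac13{\rm diam}\,M$, for a time equal to a small multiple of $r$.

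For (2), join two points of $E$ by a curve as in (ii). Along it $\rho\ge c(r+\min\{s,l-s\})$, so its length for the metric $\rho^{-2}g$ is at most $C\log t$. By (i), the balls of a fixed small radius for this metric are uniformly bi-Lipschitz to Euclidean domains, and Moser's Harnack inequality holds on them. This gives the bound for $u$. It also shows that $E$ is covered by $e^{C\log t}$ such balls, each of which meets $B(q,tr)$ in volume at most $C(tr)^n$.
\end{proof}

\begin{defn}\label{iterated}
A compact manifold with uniform singularities has \emph{iterated conical singularities} of depth $d$ if $\rho=x_1\cdots x_d$ for smooth functions $x_k:M\to(0,1]$ with the following properties. Put $\rho_k=x_k\cdots x_d$ and $\rho_{d+1}=1$.
\begin{itemize}
\item $|\nabla x_k|\le\Lambda/\rho_{k+1}$.
\item For some small $\epsilon_0$, the set $U_k=\{x_k<\epsilon_0\}$ is a product $(0,\epsilon_0)\times N_k$ with first coordinate $x=x_k$, and on it the other $x_j$ do not depend on $x$.
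\item $N_k$ has finitely many components. Each is a fiber bundle $\pi$ over a Riemannian manifold $(Y^b,g_Y)$, with connected fibers $Z_y$ of dimension $f\ge1$. The fibers carry a smooth family of metrics $h_y$, extended by zero on a horizontal distribution to a tensor $h$.
\item There is a smooth function $a$ on $Y$ with $a\asymp\rho_{k+1}$ such that
\[
g_k=a^2(dx^2+x^2h)+\pi^*g_Y,\qquad V_k=\frac{R_{h_y}-f(f-1)}{a^2x^2}
\]
satisfy
\begin{equation}\label{close}
|g-g_k|_g+\rho^2|R-V_k|\le\omega_k(x)\quad\text{on }U_k,\qquad\lim_{x\to0}\omega_k(x)=0 .
\end{equation}
\end{itemize}
The $(Z_y,h_y)$, which may be incomplete, are the \emph{cross sections}.
\end{defn}

Note that $|\nabla\log\rho_k|\le C/\rho_k$. On $U_k$ the volume form is comparable to $x^fdx$ times a measure on $N_k$. Integrating successively in $x_1,\dots,x_d$, we bound $\int_M\rho^{-1}$ by a multiple of the same integral over the compact set where all $x_k\ge\epsilon_0/2$. Hence it is finite.

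The tangent cone at $y\in Y$ is $\R^b\times(0,\infty)\times Z_y$. In coordinates $(\xi,\hat x,z)$ we put
\[
g_0=|d\xi|^2+d\hat x^2+\hat x^2h_y,\qquad D=(|\xi|^2+\hat x^2)^{1/2},\qquad\rho_0=\hat x\,x_1\cdots x_{k-1}.
\]

\begin{defn}\label{poly}
The convergence is \emph{polynomial} if $g$ is regular and the following holds for some $\alpha>0$. Each $\omega_k$ is $O(x^\alpha)$. For every $y$, the subset $\{D<a(y)/\Lambda\}$ of the tangent cone has an embedding in $M$ which sends $(0,a(y)x,z)$ to $(x,z)$, and under which $\Lambda^{-1}\le\rho/\rho_0\le\Lambda$ and
\begin{equation}\label{tangent}
\rho^j|\nabla^j(g-g_0)|\le\Lambda\,(D/a(y))^\alpha,\qquad 0\le j\le3 .
\end{equation}
\end{defn}

\begin{remark}\label{wedge}
The spaces of \cite{DW18}, with the expansion of $R$ used there, have depth one. Those of \cite{DW22,KV21} also have polynomial convergence. A disconnected cross section is replaced by its components, after passing to a finite cover of $Y$.

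In higher depth the definitions cover the exact wedge (iterated edge) metrics on smoothly stratified spaces with connected links of positive dimension; see \cite{ALMP12,CR23}. There the $x_k$ are compatible boundary defining functions on the resolution. The metric is smooth and positive definite up to the boundary in a local coframe $\rho_{k+1}dx_k$, $\rho_{k+1}dy_k$, $\rho\,dz$, and $g-g_k$ is $x_k$ times a tensor smooth in this coframe. The dual frame multiplied by $\rho$ spans a Lie algebra of vector fields tangent to the boundary. By Koszul's formula, $\rho^{2+j}\nabla^j{\rm Rm}$ is therefore smooth up to the boundary, and rescaling identifies the value of $\rho^2R$ at $x_k=0$ with $\rho^2V_k$. Taylor's theorem in local trivializations gives (\ref{close}) and (\ref{tangent}) with $\alpha=1$. Condition (ii) follows by induction on the depth. It is local on $\overline M$ and bi-Lipschitz invariant, and it passes from $Z$ to $\R^b\times C(Z)$ by moving first in $Z$ and then radially outward.
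\end{remark}

\section{Weighted Sobolev Spaces}

\noindent In this section, we construct the first eigenfunction $u$ and study the Sobolev space with weight $u^2$.

We write $L\ge W$ on $\Omega$ if $\F(v)\ge\int Wv^2$ for all Lipschitz $v$ with compact support in $\Omega$. We use two classical identities (see \cite{CFKS87}). The first is the IMS localization formula: for a locally Lipschitz function $\vartheta$,
\begin{equation}\label{IMS}
\F(v)=\F(v\sin\vartheta)+\F(v\cos\vartheta)-4\int|\nabla\vartheta|^2v^2 .
\end{equation}
The second is the ground state representation: if $\psi>0$ and $L\psi=\tau\psi$ on $\Omega$, then
\begin{equation}\label{GS}
\F(v)-\tau\int v^2=4\int|\nabla v-v\nabla\log\psi|^2 .
\end{equation}
Let $X$ be a $C^1$ vector field. Using $|A|^2\ge2\langle A,vX\rangle-v^2|X|^2$ in (\ref{GS}) and integrating by parts, we get
\begin{equation}\label{VF}
L\ge\tau-4\big({\rm div}X+2X\log\psi+|X|^2\big)\quad\text{on }\Omega .
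\end{equation}

\begin{lem}\label{compact}
Assume {\rm(a)}. Then for all small $r$,
\begin{equation}\label{basic}
L\ge r^{-2}\big(c-C\,\mathbf 1_{\{\rho\ge r\}}\big)\quad\text{on }M .
\end{equation}
On every connected open $\Omega\subset M$, the Friedrichs extension of $L$ has compact resolvent, and its lowest eigenvalue is simple with a positive eigenfunction.
\end{lem}

\begin{proof}
Take $\vartheta=\pi/2$ on $T_r$ and $\vartheta=0$ outside $T_{2r}$, with $|\nabla\vartheta|\le C/r$. In (\ref{IMS}), apply (a) to the first term and $R\ge-\Lambda r^{-2}$ to the second. This gives (\ref{basic}), and it also shows that the form norm controls the $H^1$ norm on compact subsets of $M$.

If $v_j\to0$ weakly in the form domain, then $v_j\to0$ in $L^2_{\rm loc}(M)$ by Rellich's lemma. So (\ref{basic}) gives $\limsup\int v_j^2\le Cr^2$ for every small $r$, and the form domain embeds compactly in $L^2$.

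If $v$ minimizes the Rayleigh quotient, so does $|v|$, which is then positive by the strong maximum principle. Hence no first eigenfunction has a zero, and the eigenvalue is simple.
\end{proof}

Now let $u>0$ be an eigenfunction of the Friedrichs extension on $M$ with eigenvalue $\lambda=\lambda(g)$, and put $d\mu=u^2d\vol_g$. Let $H^1_\mu$ be the completion of $C_0^\infty(M)$ with respect to $\mathcal E(w)+\int w^2d\mu$, where
\[
\mathcal E(w)=4\int|\nabla w|^2d\mu .
\]
By (\ref{GS}), the unitary map $w\mapsto uw$ identifies $(\mathcal E,H^1_\mu)$ with the form of $L-\lambda$. Since $u$ is in the form domain, there are $w_j\in C_0^\infty(M)$ with $w_j\to1$ in $L^2(\mu)$ and $\mathcal E(w_j)\to0$. Consequently
\begin{equation}\label{dense}
\zeta w_j\to\zeta\ \text{ in }H^1_\mu\qquad\text{for every Lipschitz function $\zeta$ on }\overline M .
\end{equation}

\begin{prop}\label{doubling}
Assume {\rm(a)} and fix $K\ge1$. If $q\in\overline M$, $r\le1$, $\dist(p,q)\le Kr$ and $\rho(p)\ge r/K$, then
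\begin{equation}\label{mass}
\mu(B(q,r))\asymp r^nu(p)^2 .
\end{equation}
In particular, $\mu$ is doubling.
\end{prop}

\begin{proof}
By compactness we may assume that $r$ is small. The lower bound follows from Lemma \ref{chain}. For the upper bound we use an exponential weight, as in Agmon's method \cite{Agm82}. Let $\zeta=\exp(-\delta\,\dist(\cdot,q)/r)$. By (\ref{dense}), $\zeta u$ is in the form domain, and (\ref{basic}) gives
\[
c\int\zeta^2d\mu-C\int_{\{\rho\ge r\}}\zeta^2d\mu\le\lambda r^2\int\zeta^2d\mu+r^2\mathcal E(\zeta)\le(\lambda r^2+4\delta^2)\int\zeta^2d\mu .
\]
Fix $\delta$ with $4\delta^2=c/4$. For small $r$ the right side is absorbed by the left. Lemma \ref{chain}(2) then yields
\[
\mu(B(q,r))\le C\int_{\{\rho\ge r\}}\zeta^2d\mu\le C\sum_{t=2}^\infty e^{-2\delta t}\,t^C\,r^nu(p)^2 .
\]
Doubling follows by using the same $p$ for the radii $r$ and $2r$.
\end{proof}

\begin{prop}\label{poincare}
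If $\mu$ is doubling, then for every ball $B=B(q,r)$ and every $w\in H^1_\mu$,
\[
\int_B|w-w_B|^2d\mu\le Cr^2\int_{B(q,Cr)}|\nabla w|^2d\mu ,
\]
where $w_B$ is the $\mu$-average of $w$ over $B$.
\end{prop}

\begin{proof}
We use the chaining argument of \cite{HK00}, and we may take $w$ smooth. Join $p,p'\in B\cap M$ by a curve $\sigma$ as in (ii). Choose balls $B_i=B(\sigma(s_i),r_i)$, $i\in\mathbb Z$, with $r_i=c\min\{s_i,l-s_i\}$ and $s_{i+1}-s_i=r_i/2$. They shrink to $p$ and $p'$, and $\sum r_i\le Cr$.

For small $c$, the function $u$ is comparable to a constant on $CB_i$. The Euclidean $L^1$ Poincar\'e inequality therefore bounds $|w_{B_i}-w_{B_{i+1}}|$ by $Cr_i$ times the $\mu$-average of $|\nabla w|$ over $CB_i$. Each $B_i$ lies within $Cr_i$ of $p$ or of $p'$. By doubling,
\[
|w(p)-w(p')|\le Cr\,(G(p)+G(p')),
\]
where $G$ is the $\mu$-maximal function of $|\nabla w|\mathbf 1_{B(q,Cr)}$. Now square, integrate in $p$ and $p'$, and apply the maximal theorem in $L^2(\mu)$.
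\end{proof}

\section{Spectrum of $-4\Delta+R$ on compact manifolds with uniform singularities}

\noindent In this section, we prove Theorem \ref{Main1}. We need the following theorem of Sturm \cite{Stu96} (see also \cite[Chapter 2]{GSC11}). Consider a strongly local regular Dirichlet form whose intrinsic distance is complete and induces the topology. Suppose that the measure is doubling and that the Poincar\'e inequality of Proposition \ref{poincare} holds. Then the heat kernel has two-sided Gaussian bounds, and local solutions of the heat equation satisfy the scale invariant Harnack and H\"older estimates.

\begin{proof}[Proof of Theorem \ref{Main1}]
Lemma \ref{compact} and Proposition \ref{doubling} show that (a) implies (b), that the spectrum is discrete, and that $\lambda_1$ is simple.

Assume (b). By Lemma \ref{chain}(1) there is $K$ such that, for small $r$, every ball of radius $Kr$ contains a ball of radius $r$ disjoint from $T_r$. So a function $w\in C_0^\infty(T_r)$ vanishes on a definite $\mu$-fraction of every ball of radius $Kr$. Summing Proposition \ref{poincare} over a cover of bounded overlap gives $\int w^2d\mu\le Cr^2\mathcal E(w)$. Thus $\lambda(T_r)\ge\lambda+cr^{-2}$, which implies (a).

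By (\ref{dense}), $(\mathcal E,H^1_\mu)$ is a strongly local regular Dirichlet form on $\overline M$, with intrinsic distance $\frac12\dist$. Its heat kernel is $e^{\lambda t}H(t,p,q)/(u(p)u(q))$, and its eigenfunctions are the $u_j/u$. So under (b), Sturm's theorem gives (c) and the H\"older continuity. Conversely, inserting the lower bound of (\ref{Gauss}) into $\int H(t,p,\cdot)u=e^{-\lambda t}u(p)$ gives $\mu(B(p,2\sqrt t))\le C\mu(B(p,\sqrt t))$. Hence (c) implies (b).

To prove (\ref{Weyl}) we split $M$ at distance $r=\tau^{-1/2}$ from the singular set, as Seeley \cite{See78} did at a boundary. Let $E(p,\tau)=\sum_{\lambda_j\le\tau}u_j(p)^2$. By (\ref{Gauss}),
\[
E(p,\tau)\le e\,H(r^2,p,p)\le Cu(p)^2/\mu(B(p,r)).
\]
So the integral of $E$ over any ball of radius $r/2$ is at most $C$. By Lemma \ref{chain}(1), $T_r$ is covered by $Cr^{-n}\vol(T_{Cr})$ such balls, and $\vol(T_{Cr})\le Cr\int\rho^{-1}$. Thus $\int_{T_r}E$ and $\tau^{n/2}\vol(T_r)$ are both $O(r^{1-n})$. It remains to show that
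\begin{equation}\label{localWeyl}
\big|E(p,\tau)-(4\pi)^{-n}|B^n|\tau^{\frac n2}\big|\le C\rho(p)^{-1}\tau^{\frac{n-1}2}\qquad\text{if }\rho(p)\ge r .
\end{equation}

Fix $p$, and view $P=\frac14\rho(p)^2L+A$ as a Schr\"odinger operator for the metric $\rho(p)^{-2}g$. Choose $A$, independent of $p$, so that $P\ge1$ and the potential is at least $1$ on $B(p,c\rho(p))$. Since $g$ is regular, $P$ agrees on a ball of fixed radius about $p$ with a Schr\"odinger operator $P'\ge1$ on a torus, whose coefficients range over a uniformly elliptic, $C^\infty$-bounded family. Let $m$ and $m'$ be the spectral functions of $\sqrt P$ and $\sqrt{P'}$ at $(p,p)$, extended to odd functions on $\R$. They grow polynomially, by elliptic regularity. H\"ormander's local Weyl law \cite{Hor68} gives, uniformly in the family,
\[
m'(s)=(2\pi)^{-n}|B^n|s^n+O((1+s)^{n-1}),\qquad s\ge0 .
\]

By finite propagation speed, the Fourier transforms of $dm$ and $dm'$ agree on a fixed interval $(-\delta,\delta)$. Take an even Schwartz function $\chi\ge0$ of integral one, positive on $[-1,1]$, with $\hat\chi$ supported in that interval. Then $\chi*dm=\chi*dm'$, so $m(s+1)-m(s)=O((1+|s|)^{n-1})$. It follows that $m-\chi*m$ and $m'-\chi*m'$ obey the same bound. Also $\chi*m=\chi*m'$, since both are odd and have the same derivative. Hence $m$ has the same asymptotics as $m'$. As $E(p,\tau)=\rho(p)^{-n}m\big(\sqrt{\rho(p)^2\tau/4+A}\big)$, we obtain (\ref{localWeyl}).
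\end{proof}

\section{The operator $-4\Delta+R$ on a bundle of finite cones}

\noindent In this section, we study the model operator $L_k=-4\Delta_{g_k}+V_k$ on a component of $U_k$ and compare it with $L$. Put $\ell=-\log x$ and $w=x^{\frac{f-1}2}v$. The volume form of $g_k$ is $a^{f+1}x^fdx\,d\vol_{h_y}d\vol_{g_Y}$. After an integration by parts in $\ell$, the quadratic form of $L_k$ becomes
\begin{equation}\label{model}
\begin{aligned}
\F_k(v)={}&\int a^{f-1}\Big(4w_\ell^2+4|\nabla^Zw|_{h_y}^2+(R_{h_y}-f+1)w^2\Big)d\ell\,d\vol_{h_y}d\vol_{g_Y}\\
&+4\int|\nabla^{\rm hor}v|^2d\vol_{g_k}.
\end{aligned}
\end{equation}

\begin{lem}\label{compare}
Let $g,g'$ be metrics and $V,V',W,\omega$ functions on $\Omega$, with $\omega>0$ sufficiently small and
\[
|g-g'|_g+\rho^2|V-V'|\le\omega,\qquad\rho|\nabla\log\omega|+\rho^2|V|+\rho^2|W|\le B .
\]
If $-4\Delta_{g'}+V'\ge W$ on $\Omega$, then $-4\Delta_g+V\ge W-C\omega\rho^{-2}$ on $\Omega$, with $C=C(n,B)$.
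\end{lem}

\begin{proof}
Let $\beta=1-C_1\omega$. For $C_1=C_1(n)$ large, Cauchy's inequality gives
\begin{align*}
|\nabla(\beta v)|_{g'}^2\,d\vol_{g'}&\le\big((1+\omega)\beta^2|\nabla v|_{g'}^2+(1+\omega^{-1})|\nabla\beta|_{g'}^2v^2\big)d\vol_{g'}\\
&\le\big(|\nabla v|_g^2+C\omega\rho^{-2}v^2\big)d\vol_g .
\end{align*}
Also $(V'-W)\beta^2d\vol_{g'}\le(V-W+C\omega\rho^{-2})d\vol_g$. Apply the hypothesis to $\beta v$.
\end{proof}

\begin{prop}\label{necessary}
If some cross section has $\lambda(h_{y_0})<f-1$, then $\lambda(g)=-\infty$.
\end{prop}

\begin{proof}
Take a function in $C_0^\infty(Z_{y_0})$ with Rayleigh quotient less than $f-1$. Extend it by a local trivialization and cut it off near $y_0$. This gives $\varphi\in C_0^\infty(N_k)$ whose quotient is at most $f-1-2\delta$, for some $\delta>0$, on every fiber where it is nonzero.

Choose $0\ne\zeta\in C_0^\infty(\R)$ with $4\int\zeta'^2\le\delta\int\zeta^2$, and let $v_T=x^{-\frac{f-1}2}\zeta(\ell-T)\varphi$. The first integral in (\ref{model}) is a negative constant. The second integral and $\int v_T^2$ are $O(e^{-2T})$. Since $\int(|\nabla v_T|^2+\rho^{-2}v_T^2)$ is bounded, (\ref{close}) gives $\F(v_T)-\F_k(v_T)\to0$. So the Rayleigh quotient of $v_T$ tends to $-\infty$.
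\end{proof}

\begin{prop}\label{isolated}
Suppose that the singularities are isolated, and that near each of them $x^j|\nabla^j(g-g_0)|\to0$ for $j\le2$, where $g_0=dx^2+x^2h_0$ is a cone over a closed connected manifold. Then {\rm(a)} holds if and only if $\lambda(g)>-\infty$.
\end{prop}

\begin{proof}
One direction is Lemma \ref{compact}. Assume $\lambda(g)>-\infty$, so that $\lambda(h_0)\ge n-2$ by Proposition \ref{necessary}. If the inequality is strict, (\ref{model}) and Lemma \ref{compare} give $L\ge cx^{-2}$ near the point.

Suppose $\lambda(h_0)=n-2$, and let $\Psi=x^{-\frac{n-2}2}\varphi$, with $\varphi>0$ the first eigenfunction of the cross section. By the Allegretto--Piepenbrink theorem, $L\psi=\lambda(g)\psi$ has a positive solution on the noncompact manifold $M$. By the Harnack inequality and elliptic estimates, normalized rescalings of $\psi$ at the singular point subconverge in $C^1_{\rm loc}$ to positive solutions $\psi_\infty$ of $(-4\Delta_{g_0}+R_{g_0})\psi_\infty=0$ on the whole cone.

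For a cutoff $\zeta$ equal to $1$ near $0$, the energy of $\Psi\zeta(\ell/T)$ on the cone is $O(1/T)$ by (\ref{model}). So (\ref{GS}) forces $\psi_\infty$ to be a multiple of $\Psi$. Hence $x\partial_x\log\psi\to-\frac{n-2}2$. Now (\ref{VF}) with $X=-r^{-2}x\partial_x$ gives, on $\{x<r\}$ for small $r$,
\[
L\ge\lambda(g)+4r^{-2}\big(2-x^2r^{-2}+o(1)\big)\ge r^{-2}.\qedhere
\]
\end{proof}

\section{Spectrum of $-4\Delta+R$ on compact manifolds with iterated conical singularities}

\noindent In this section, we assume (\ref{rate}) and (\ref{links}), and we deduce (a) from the following scale invariant estimate.

\begin{thm}\label{exchange}
For every $B\ge1$ there is $C$ with the following property. Let $\Omega\subset M$ be open, $0<r\le1$, $0<\varepsilon\le B$ and $|W|\le Br^{-2}$. If $L\ge W-\varepsilon\rho^{-2}$ on $\Omega$, then
\[
L\ge W-C\varepsilon^{2^{-d}}r^{-2}\quad\text{on }\Omega .
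\]
\end{thm}

For $r\in(0,\infty]$ put
\[
\sigma_k=(\rho_k^{-1}+r^{-1})^{-1},\qquad\ell=\ell_k=\log\frac{\sigma_{k+1}}{\rho_k}=-\log x_k-\log\Big(1+\frac{\rho_{k+1}}r\Big).
\]
All constants below are independent of $r$. We have $\ell\le|\log x_k|$. Where $\ell$ is large, Definition \ref{iterated} and (\ref{rate}) give
\begin{equation}\label{gradl}
|\nabla\ell|=\frac{1+O(\ell^{-2})}{ax_k}\asymp\sigma_k^{-1},\qquad\sigma_{k+1}^{-1}\le Ce^{-\ell}|\nabla\ell| .
\end{equation}
We shall prove by induction on $k$ that there are $\eta\in(0,1]$ and $T$ such that, for all $r$,
\begin{equation}\tag{$H_k$}
L\ge(1-\ell^{-\eta})\,\ell^{-2}|\nabla\ell|^2\quad\text{on }\{\ell>T\}.
\end{equation}
The leading constant $1$ is the sharp Hardy constant, and the next lemma depends on this.

\begin{lem}\label{step}
Assume $(H_k)$. Let $W$ and $t$ be functions on $\Omega$, with $t$ smooth and
\[
W\le B\sigma_{k+1}^{-2},\qquad0<t\le B,\qquad|\nabla\log t|\le B\sigma_{k+1}^{-1}.
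\]
If $L\ge W-t^2\sigma_k^{-2}$ on $\Omega$, then $L\ge W-Ct\,\sigma_{k+1}^{-2}$ on $\Omega$, where $C=C(g,B)$.
\end{lem}

\begin{proof}
For a constant $K\ge1$ to be chosen, define $s>0$ on $\Omega\cap\{\ell>1\}$ by
\[
s^2=Kt\ell\exp(2\eta^{-1}\ell^{-\eta}).
\]
Then $2\nabla\log s=(1-2\ell^{-\eta})\ell^{-1}\nabla\ell+\nabla\log t$. By (\ref{gradl}), for large $\ell$ we have $|\nabla\log t|\le Ce^{-\ell}|\nabla\ell|$ and $W\le Ce^{-2\ell}|\nabla\ell|^2$. So after increasing $T$, independently of $K$, we deduce from $(H_k)$ that
\begin{equation}\label{deep}
L-W\ge4|\nabla\log s|^2\quad\text{and}\quad|\nabla\log s|\asymp(\ell\sigma_k)^{-1}\qquad\text{on }\Omega\cap\{\ell>T\}.
\end{equation}

Let $\Phi(s)=\min\{\frac32\arctan s,\frac\pi2\}$. We claim that for $s\ne\sqrt3$,
\begin{equation}\label{Phi}
\sin^2\Phi-s^2\Phi'^2\ge c\min\{s^4,9\}.
\end{equation}
For $s>\sqrt3$ the left side is $1$. For $s<\sqrt3$ put $\theta=2\arctan s\in(0,\frac{2\pi}3)$, so that $\Phi=\frac34\theta$ and $s\Phi'=\frac34\sin\theta$. The function $\sin\frac34\theta-\frac34\sin\theta$ is positive on $(0,\frac{2\pi}3]$ by concavity, and it is asymptotic to $\frac7{128}\theta^3$ at $0$. This proves (\ref{Phi}).

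Take a cutoff $\zeta(\ell)$ equal to $0$ for $\ell\le T+1$ and to $1$ for $\ell\ge T+2$, and put $\vartheta=\zeta(\ell)\Phi(s)$. In (\ref{IMS}), apply (\ref{deep}) to $v\sin\vartheta$ and the hypothesis to $v\cos\vartheta$. This gives $L-W\ge G$ on $\Omega$, where
\[
G=4\sin^2\vartheta\,|\nabla\log s|^2-4|\nabla\vartheta|^2-t^2\sigma_k^{-2}\cos^2\vartheta .
\]

Suppose first that $\ell\ge T+2$. Where $s\ge\sqrt3$, we have $\vartheta=\pi/2$ and $G\ge0$ almost everywhere. Where $s<\sqrt3$, we use (\ref{deep}), (\ref{Phi}) and $s^2\ge Kt\ell$ to get $G\ge(cK^2-1)t^2\sigma_k^{-2}$. We fix $K$ so that this is nonnegative.

If $\ell\le T+2$, then $\sigma_k^{-1}\le C\sigma_{k+1}^{-1}$. Moreover $s^2\le Ct$ for $T+1\le\ell\le T+2$, so $|\nabla\vartheta|^2\le Ct\sigma_{k+1}^{-2}$. Since $t^2\le Bt$, we get $G\ge-Ct\sigma_{k+1}^{-2}$.
\end{proof}

\begin{lem}\label{Hk}
$(H_k)$ holds for $k=1,\dots,d$.
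\end{lem}

\begin{proof}
Assume $(H_j)$ for $j<k$. Let $\Omega=\{\ell_k>T\}$ with $T$ large, and $W=(ax_k\ell_k)^{-2}$. Along each radial line of $U_k$, the function $\ell_k$ differs from $-\log x_k$ by a constant. So (\ref{model}), (\ref{links}) and Hardy's inequality $4\int w_\ell^2\,d\ell\ge\int\ell^{-2}w^2d\ell$ give $L_k\ge W$ on $\Omega$. By Lemma \ref{compare},
\[
L\ge W-C|\log x_k|^{-p_k}\rho_1^{-2}\quad\text{on }\Omega .
\]
Apply Lemma \ref{step} at the levels $j=1,\dots,k-1$ in turn, with $r=\infty$ and with $t$ a constant multiple of $|\log x_k|^{-p_k2^{-j}}$. This is allowed because $W\le C\rho_k^{-2}$, $|\nabla\log t|\le C\rho_k^{-1}$ and $\rho_k\ge\rho_{j+1}$. We obtain
\[
L\ge W-C|\log x_k|^{-p_k2^{1-k}}\rho_k^{-2}\ge\big(1-C\ell_k^{\,2-p_k2^{1-k}}\big)W\quad\text{on }\Omega .
\]
Since $p_k2^{1-k}>2$, this and (\ref{gradl}) give $(H_k)$ for small $\eta$ and large $T$.
\end{proof}

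\begin{proof}[Proof of Theorem \ref{exchange}]
We have $L\ge W-\varepsilon\sigma_1^{-2}$, and $W\le B\sigma_{k+1}^{-2}$ for all $k$. Apply Lemma \ref{step} for $k=1,\dots,d$, with $t$ a constant multiple of $\varepsilon^{2^{-k}}$, and use $\sigma_{d+1}^{-1}\le2/r$.
\end{proof}

\begin{proof}[Proof of the equivalences in Theorem \ref{Main2}]
By Lemma \ref{compact} and Proposition \ref{necessary}, it suffices to show that (\ref{links}) implies (a). Since $L\ge-\Lambda\rho^{-2}$, Theorem \ref{exchange} with $W=0$ and $r=1$ shows that $\lambda=\lambda(g)$ is finite. On $T_{\delta r}$ we then have
\[
L\ge\lambda\ge(\lambda+r^{-2})-\delta^2\rho^{-2}.
\]
For a fixed small $\delta$, Theorem \ref{exchange} now gives $\lambda(T_{\delta r})\ge\lambda+\frac12r^{-2}$ for all $r\le1$.
\end{proof}

\section{Asymptotic behavior of eigenfunctions of $-4\Delta+R$}

\noindent In this section, we prove Theorem \ref{Main3}. We compare $u$ with a homogeneous solution on the tangent cone, using Dirichlet eigenfunctions at an intermediate scale.

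Fix $y$ in a stratum of depth $k$. Write $a=a(y)$, $\gamma=\gamma_k(y)$ and $\kappa=2\gamma+f-1\ge0$. On the tangent cone let $L_0=-4\Delta_{g_0}+R_{g_0}$ and $\Omega_r=\{D<r\}$. All constants below are independent of $y$.

For $r\le ca$ we regard $\Omega_r$ as a subset of $M$. Since $Z_y$ is connected, the rays of the cone start from a single point $o\in\overline M$. Since $\rho\asymp\rho_0$, a curve in $M$ can leave $\Omega_r$ only through $\{D=r\}$. Therefore
\begin{equation}\label{balls}
B(o,r/2)\cap M\subset\Omega_r\subset B(o,2r).
\end{equation}

\begin{lem}\label{cone}
Theorem \ref{exchange} holds for $L_0$ and $\rho_0$ on $\Omega=\Omega_r$. The Friedrichs extension of $L_0$ on $\Omega_r$ has a lowest eigenvalue $\tau_0\in(0,Cr^{-2}]$, with normalized eigenfunction
\[
\phi_0=c_r\Psi\,J(D/r).
\]
Here $\Psi>0$ is homogeneous of degree $\gamma$ and independent of $r$, we have $|\gamma|\le C$, and $|(\log J)'|\le C$ on $[0,\frac12]$. Moreover there is a ray from $o$, independent of $r$, on which $\rho_0\ge cD$ and
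\begin{equation}\label{lower}
\phi_0^2\ge c\,r^{-n}(D/r)^{2\gamma}\qquad\text{for }D\le cr .
\end{equation}
\end{lem}

\begin{proof}
Suppose that $L_0\ge W-\varepsilon\rho_0^{-2}$ on $\Omega_r$. Dilate by a small factor, pass to $L$ by (\ref{tangent}) and Lemma \ref{compare}, and apply Theorem \ref{exchange} at the dilated scale. Test the result on the dilates of a fixed function, and let the factor tend to zero. This proves the first assertion.

In the same way (\ref{basic}) passes to the cone: $L_0\ge s^{-2}(c-C\mathbf 1_{\{\rho_0\ge s\}})$ for all $s>0$. Hence the conclusions of Lemma \ref{compact} hold for $L_0$ on $\Omega_r$. By (\ref{balls}) and Lemma \ref{chain}(1), a bump function shows that $\tau_0\le Cr^{-2}$.

Let $\nu=(b+\kappa)/2$, let $j_\nu$ be the first positive zero of the Bessel function $J_\nu$, and put $J(t)=t^{-\nu}J_\nu(j_\nu t)$. This function decreases on $[0,1]$. The function $F=\hat x^\gamma J(D/r)$ is positive on $\Omega_r$, vanishes at $D=r$, and solves
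\[
-4\Big(\Delta_\xi+\partial_{\hat x}^2+\frac f{\hat x}\partial_{\hat x}\Big)F+\frac{\lambda(h_y)-f(f-1)}{\hat x^2}F=\frac{4j_\nu^2}{r^2}F .
\]
The definition of $\lambda(h_y)$ and the ground state representation in $(\xi,\hat x)$ give $L_0\ge4j_\nu^2r^{-2}$ on $\Omega_r$.

Since $F^2\hat x^f=O(\hat x^{1+\kappa})$, logarithmic cutoffs of $F$ at $\hat x=0$ cost arbitrarily little energy. Multiply them by sufficiently good normalized test functions for $\lambda(h_y)$. We obtain products whose Rayleigh quotients tend to $4j_\nu^2r^{-2}$, so this number is $\tau_0$. By compactness a subsequence converges in $L^2$ to a first eigenfunction, which thus has the form $F\varphi(z)$. We take $\Psi=\hat x^\gamma\varphi$. The bound on $\tau_0$ bounds $\nu$, and hence $\gamma$ and $(\log J)'$.

Finally, apply $L_0\ge s^{-2}(c-C\mathbf 1_{\{\rho_0\ge s\}})$ to $\phi_0$, with $s$ a small multiple of $r$. It shows that $\phi_0^2$ has mass at least $c$ on $\Omega_r\cap\{\rho_0\ge cr\}$. This set has volume at most $Cr^n$ by Lemma \ref{chain}(2), so it contains a point where $\phi_0^2\ge cr^{-n}$. Since $J$ decreases, the ray through this point satisfies (\ref{lower}). By scaling, the same ray works for every $r$.
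\end{proof}

Let $p_s$ be the point of this ray with $D=s$.

\begin{lem}\label{ray}
There is $\beta>0$ such that $s\,|\nabla\log(u/\Psi)|(p_s)\le C(s/a)^\beta$ for $s\le ca$.
\end{lem}

\begin{proof}
Let $r\le ca$ and $s\le cr$, and put $\varepsilon=(r/a)^{\alpha2^{-d}}$. Let $\phi>0$ be the first eigenfunction of $L$ on $\Omega_r$. Its eigenvalue $\tau$ lies in $[\lambda(g),Cr^{-2}]$. By Lemma \ref{compare} and Theorem \ref{exchange}, the inequality $L_0\ge\tau_0$ implies
\begin{equation}\label{tau}
\tau\ge\tau_0-C\varepsilon r^{-2}.
\end{equation}
On $B(p_s,cs)$, the Harnack and Schauder estimates bound the gradients of $\log u$, $\log\phi$ and $\log\phi_0$ by $C/s$, and their Hessians by $C/s^2$. We estimate the three factors of $u/\Psi=(u/\phi)(\phi/\phi_0)(\phi_0/\Psi)$.

By (\ref{dense}) and (\ref{balls}), $e^{-(\tau-\lambda(g))t}\phi/u$ is a positive local solution of the heat equation of $\mathcal E$ on the ball $B(o,r/2)$ of $\overline M$. By Sturm's theorem, the oscillation of $\log(\phi/u)$ on $B(o,3s)$ is at most $C(s/r)^{2\beta_1}$ for some $\beta_1>0$. Interpolating with the Hessian bound, we get
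\begin{equation}\label{first}
s\,|\nabla\log(\phi/u)|(p_s)\le C(s/r)^{\beta_1}.
\end{equation}

Next let $w=\log(\phi_0/\phi)$. Let $\chi$ be a cutoff on $B(p_s,cs)$, equal to $1$ on the ball of half the radius, with $|\nabla\chi|\le C/s$. Put
\[
X=(s/r)^2\chi\nabla w,\qquad W=-4\big({\rm div}X+2X\log\phi+|X|^2\big).
\]
Then $|W|\le Cr^{-2}$, and $L\ge\tau+W$ on $\Omega_r$ by (\ref{VF}). Lemmas \ref{compare} and \ref{cone}, together with (\ref{tau}), give $L_0\ge\tau_0+W-C\varepsilon r^{-2}$. We test this on $\phi_0$. Replacing $d\vol_{g_0}$ by $d\vol_g$ changes $\int W\phi_0^2$ by at most $C\varepsilon r^{-2}$, so
\[
C\varepsilon r^{-2}\ge\int W\phi_0^2=4\int\phi_0^2\,(2Xw-|X|^2)\ge4(s/r)^2\int\chi\,\phi_0^2\,|\nabla w|^2 .
\]
By the Hessian bound and (\ref{lower}), there is a fixed $N>0$ such that
\begin{equation}\label{second}
\big(s|\nabla w|(p_s)\big)^{n+2}\le Cs^{2-n}\int\chi|\nabla w|^2\le C\varepsilon\,(r/s)^N .
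\end{equation}

Lastly, $s|\nabla\log(\phi_0/\Psi)|\le Cs/r$ by Lemma \ref{cone}. Given $s$, choose $r$ so that $(s/r)^N=\sqrt\varepsilon$. Then $s/r$ and $\varepsilon$ are positive powers of $s/a$, and the lemma follows from (\ref{first}) and (\ref{second}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main3}]
Fix a small $c_0$. Integrating Lemma \ref{ray} along the ray gives
\[
u(p_{ax})\asymp x^{\gamma}\,u(p_{ac_0})\qquad\text{for }0<x\le c_0 .
\]
For $q\in M$ put $m(r)=(r^{-n}\mu(B(q,r)))^{1/2}$. Suppose that $x=x_k(q)\le c_0$, and let $y$ be the base point of $q$ in $U_k$. Then $\dist(q,o)\le2ax$ and $ax\asymp\rho_k(q)$. So (\ref{mass}) gives $m(\rho_k(q))\asymp u(p_{ax})$ and $m(\rho_{k+1}(q))\asymp u(p_{ac_0})$. Thus
\[
m(\rho_k(q))\asymp x_k(q)^{\gamma_k}\,m(\rho_{k+1}(q)).
\]
If $x_k(q)>c_0$, this holds by doubling, since $\gamma_k$ is bounded. We multiply these relations for $k=1,\dots,d$. Since $m(\rho(q))\asymp u(q)$ and $m(1)\asymp1$, we get the bounds for $u$.

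By Theorem \ref{Main1}, $|u_j|\le C_ju$. The bounds for the derivatives follow from the Schauder and Harnack estimates on $B(q,c\rho(q))$.
\end{proof}

\section{$\lambda$-functional on manifolds with iterated conical singularities}

\noindent In this section, we compute $\lambda$ on iterated suspensions and show that the exponents in Theorems \ref{exchange} and \ref{Main2} are sharp.

\begin{lem}\label{susp}
If $(Z^m,h)$ has $\lambda(h)=m-1+\kappa^2$ with $\kappa\ge0$, then the metric $d\theta^2+\sin^2\theta\,h$ on $(0,\pi)\times Z$ has $\lambda=m+(1+\kappa)^2$.
\end{lem}

\begin{proof}
The scalar curvature is
\begin{equation}\label{Rsusp}
\frac{R_h-m(m-1)}{\sin^2\theta}+m(m+1).
\end{equation}
Use the definition of $\lambda(h)$ on each slice for the lower bound, and products for the upper bound. This shows that $\lambda$ is the bottom of the spectrum of the Friedrichs extension of
\[
-4(\partial_\theta^2+m\cot\theta\,\partial_\theta)+\frac{\kappa^2-(m-1)^2}{\sin^2\theta}+m(m+1).
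\]
The positive function $(\sin\theta)^{(\kappa+1-m)/2}$ solves the eigenvalue equation with eigenvalue $m+(1+\kappa)^2$. The corresponding weight is $(\sin\theta)^{1+\kappa}d\theta$, so logarithmic cutoffs show that this is the bottom.
\end{proof}

For $t\ge0$ let $h_0(t)=\frac2{1+t}g_{S^2}$, and on $(0,\pi)^j\times S^2$ define
\[
h_j(t)=\frac{j+2}{j+1}\big(d\theta_j^2+x_j^2\,h_{j-1}(t)\big),\qquad x_j=\sin\theta_j .
\]
These are exact wedge metrics of dimension $j+2$, with cross sections $h_0(t),\dots,h_{j-1}(t)$. By Lemma \ref{susp}, $\lambda(h_j(t))=j+1+\kappa_j^2$, where $\kappa_0^2=t$ and $\kappa_j^2=\frac{j+1}{j+2}(2\kappa_{j-1}+\kappa_{j-1}^2)\ge\kappa_{j-1}$. Hence
\begin{equation}\label{tower}
\lambda(h_j(0))=j+1,\qquad\lambda(h_j(t))\ge j+1+t^{2^{-j}} .
\end{equation}
By (\ref{Rsusp}), $R_{h_j(t)}-R_{h_j(t')}$ is a constant multiple of $(t-t')(x_1\cdots x_j)^{-2}$.

\begin{cor}\label{holder}
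Assume {\rm(\ref{rate})} and {\rm(\ref{links})}. If $g'$ is any metric on $M$ with $|g'-g|+\rho^2|R_{g'}-R_g|\le\varepsilon$, and $\varepsilon$ is small, then $\lambda(g')\le\lambda(g)+C\varepsilon^{2^{-d}}$. The exponent is optimal.
\end{cor}

\begin{proof}
We may assume $\lambda(g')\ge\lambda(g)$. Apply Lemma \ref{compare} and Theorem \ref{exchange} with $r=1$ and $W=\min\{\lambda(g'),\lambda(g)+1\}$. For optimality, take $g=h_d(0)$ and $g'=h_d(t)$.
\end{proof}

\begin{proof}[Proof of the sharpness in Theorem \ref{Main2}]
Let $N=2^d$. On $S^1\times(0,\pi)$, with coordinates $(y,\theta)$, put $\nu=\sin^2y$, $x=x_d=\sin\theta$ and $\ell=-\log x$. Take a smooth $\chi:\R\to[0,1]$ equal to $0$ on $(-\infty,2]$ and to $1$ on $[3,\infty)$. For a large constant $K$, define
\[
g=dy^2+d\theta^2+x^2\Big(1+\frac{\nu^2}d\Big)h_{d-1}(t),\qquad t=\nu^N\chi(\nu\ell/K).
\]

We first check the rates. The function $t-\nu^N$ and the $\theta$-derivatives of $t$ vanish unless $\nu\le3K/\ell$, and the $y$-derivatives of $t$ grow at most like powers of $\ell$. Therefore $t-\nu^N$, and $x^i\partial^it$ for all derivatives of order $i\ge1$, are $O((1+\ell)^{-N})$. In particular $g$ is regular. It is uniformly equivalent to the wedge metric obtained by setting $t=0$, so it has uniform singularities.

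The scalar curvature of a metric $dy^2+d\theta^2+G$, where $G$ is a family of metrics on the fiber, is
\[
R_G-\sum_{\partial\in\{\partial_y,\partial_\theta\}}\Big({\rm tr}_G\,\partial^2G-\tfrac34|\partial G|_G^2+\tfrac14({\rm tr}_G\,\partial G)^2\Big).
\]
In our case this gives
\[
x^2R=(1+\nu^2/d)^{-1}R_{h_{d-1}(t)}-d(d+1)+O((1+\ell)^{-N}).
\]
Hence (\ref{close}) holds for $k=d$, with $\omega_d=O(\ell^{-N})$ and cross sections $(1+\nu^2/d)\,h_{d-1}(\nu^N)$. They have $f=d+1$, and by (\ref{tower}) their $\lambda$ is at least
\[
\frac{d+\nu^2}{1+\nu^2/d}=d=f-1 .
\]
For $k<d$ the cross sections are the $h_{k-1}(t)$ with $t\ge0$, and they satisfy (\ref{links}) by (\ref{tower}). By (\ref{Rsusp}) we have $R-V_k=O(\rho_{k+1}^{-2})$, and $d\theta_k^2=(1+O(x_k^2))dx_k^2$. So $\omega_k=O(x_k^2)$.

It remains to show that $\lambda(g)=-\infty$. Fix $0\ne\zeta\in C_0^\infty(1,2)$. For large $T$, use (\ref{tower}) to choose a test function $\varphi$ for $h_{d-1}(0)$ with Rayleigh quotient at most $d+T^{-3}$. Put
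\[
v=\zeta(2\sqrt T\,y)\,\zeta\Big(\frac\ell{KT}\Big)\,x^{-d/2}\,\varphi .
\]
On the support of $v$ we have $\frac1{5T}\le\nu\le\frac1T$ and $KT\le\ell\le2KT$, so $t=0$. There $g$ is a warped product, and the error term in $x^2R$ is $O(x^2)$. Integrating first over the fiber, as in (\ref{model}), we find
\begin{align*}
\frac{\F(v)}{\int x^{-2}v^2}&\le\frac{C_\zeta}{K^2T^2}+\sup_{{\rm supp}\,v}\frac{d+T^{-3}}{1+\nu^2/d}-d+O(Te^{-2KT})\\
&\le\Big(\frac{C_\zeta}{K^2}-\frac1{50}+o(1)\Big)T^{-2},
\end{align*}
where $C_\zeta$ depends only on $\zeta$. Choose $K$ with $K^2\ge100\,C_\zeta$. Since $\int x^{-2}v^2\ge e^{2KT}\int v^2$, the Rayleigh quotient of $v$ tends to $-\infty$ as $T\to\infty$.
\end{proof}

\end{document}
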